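\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\lis}{\mathsf{lis}}
\newcommand{\lds}{\mathsf{lds}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ext}{\mathsf{extract}}
\newcommand{\dep}{\mathsf{deposit}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\sel}{\mathsf{select}}

\title{Longest Rollercoasters in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

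\begin{document}
\maketitle

\begin{abstract}
For $k\geq 3$, a sequence of distinct numbers is a \emph{$k$-rollercoaster} if each of its maximal monotone contiguous pieces has at least $k$ elements. We study the problem of finding a longest $k$-rollercoaster among the subsequences of a given sequence of $n$ distinct numbers. Gawrychowski, Manea and Serafin (2018) solved it in $O(nk^2)$ time and in $O(n\log^2 n)$ time, proved that $\Omega(n\log k)$ comparisons are necessary when $4\leq k\leq n/3$, and asked to close the gap. Kim and Manea (2026) lowered the first bound to $O(nk\log k)$.

We close the gap. We give a deterministic comparison-based algorithm that finds a longest $k$-rollercoaster in $O(n\log k)$ time and $O(n)$ space on a word RAM. We also extend the lower bound to all $k$ and to randomised algorithms with bounded error. Altogether, the complexity of the problem is $\Theta(n+(n-k)\log k)$ for every $3\leq k\leq n$.
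\end{abstract}

\section{Introduction}

Monotone subsequences are among the oldest patterns studied in sequences of numbers. Erd\H{o}s and Szekeres~\cite{ES} showed that any $(k-1)^2+1$ distinct numbers contain a monotone subsequence of length $k$. The corresponding algorithmic question is to find a longest increasing subsequence (LIS) or a longest decreasing subsequence (LDS). Patience sorting does this in $O(n\log n)$ time, and Fredman~\cite{Fredman} proved that no comparison-based algorithm is asymptotically faster. For permutations of $\{1,\ldots,n\}$, integer data structures bring the time down to $O(n\log\log n)$; see~\cite{CP}.

Rollercoasters are allowed to change direction, provided that they do not do so too soon. Call a maximal monotone contiguous piece of a sequence a \emph{run}, so that neighbouring runs share one element. For $k\geq 3$, a \emph{$k$-rollercoaster} is a sequence all of whose runs have at least $k$ elements. For instance, $(2,5,9,7,4,1,3,6)$ is a $3$-rollercoaster, as its runs are $(2,5,9)$, $(9,7,4,1)$ and $(1,3,6)$. The problem considered here is to find a longest $k$-rollercoaster that is a (not necessarily contiguous) subsequence of a given sequence $S[1:n]$ of distinct numbers.

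The problem was introduced by Biedl et al.~\cite{Biedl}, in connection with drawing caterpillars on point sets. They solved it in $O(nk\log n)$ time, and in $O(nk\log\log n)$ time for permutations. Gawrychowski, Manea and Serafin~\cite{GMS} gave two further algorithms, running in $O(nk^2)$ and $O(n\log^2 n)$ time. They also showed that a deterministic algorithm needs $\Omega(n\log k)$ comparisons when $4\leq k\leq n/3$, and left the gap between these bounds as an open problem. Recently, Kim and Manea~\cite{KM} determined exactly how long a $k$-rollercoaster is guaranteed to exist in a sequence of length $n$, and improved $O(nk^2)$ to $O(nk\log k)$. The best known running time was therefore $O(n\min\{k\log k,\log^2 n\})$, which matches the lower bound only for constant $k$. The $O(n\log^2 n)$ algorithm relies on Tiskin's structure for LIS-in-range queries~\cite{Tiskin}, and the newer structures for such queries~\cite{GGK,Korogi} are no faster to build.

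\subparagraph{Our contributions.}
Our main result is a deterministic algorithm that finds a longest $k$-rollercoaster in $O(n\log k)$ time and $O(n)$ space (Theorem~\ref{thm:main} and Section~\ref{sec:recover}). This settles the open problem of~\cite{GMS}. It also answers the question from~\cite{KM} whether a $k$-rollercoaster of the guaranteed length can always be found in $O(n\log k)$ time. We start from the recurrence of~\cite{GMS}, which builds a rollercoaster one run at a time, but we make no LIS-in-range queries. There are three ingredients.

Firstly, we preprocess a sequence so that a LIS of a subset of its elements can be found in linear time. The key fact is that a batch of $s$ steps of patience sorting can touch only $s$ of the stored elements, and that these are identified by a scan with one counter. As a result, the whole computation can be carried out on packed bit strings along a wavelet tree.

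Secondly, we cut $S$ into parts whose LIS is shorter than $k$, and optimise the runs that begin in one part and end in the next. Optimal runs can be chosen not to cross, so one of them splits the problem in two. Dividing along an optimal path is a classical technique for grid graphs and planar graphs~\cite{FKU,Reif,Maes}. We apply it directly to the elements of $S$, in such a way that there are $O(\log k)$ levels of recursion, each of linear total size.

Thirdly, we treat the runs that span a whole part. For them the length constraint holds automatically, and a weighted form of patience sorting suffices. The structure of rollercoasters makes its amortised cost $O(\log k)$ per element.

We complement the algorithm with a lower bound of $\Omega(n+(n-k)\log k)$ comparisons, valid for every $3\leq k\leq n$ and for randomised algorithms (Theorem~\ref{thm:lb}). This bound is attained in the whole range (Corollary~\ref{cor:all}).

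After the preliminaries, Sections~\ref{sec:subset}, \ref{sec:near} and~\ref{sec:main} present the three ingredients in this order. Section~\ref{sec:recover} explains how to output the rollercoaster, and Section~\ref{sec:lb} contains the lower bound.

\section{Preliminaries}

The elements of $S$ are accessed only through comparisons. All other computation takes place on a standard word RAM with words of $\Theta(\log n)$ bits, and space is measured in words. Logarithms are binary. We assume $3\leq k\leq n$, and the answer is $0$ if $S$ contains no $k$-rollercoaster.

We write $[i,j]$ for $\{i,\ldots,j\}$, and view a position $p$ as a \emph{point} with \emph{value} $S[p]$. For $p<q$, we write $p\nearrow q$ if $S[p]<S[q]$. Otherwise we write $p\searrow q$ and call the pair an \emph{inversion}. A \emph{chain} is a set of points without inversions, that is, an increasing subsequence. For a set of points $X$, let $\lis(X)$ and $\lds(X)$ be the lengths of its LIS and LDS. We abbreviate $\lis([i,j])$ to $\lis(i,j)$, and likewise for $\lds$. The notation $\min X$ and $\max X$ always refers to positions.

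Patience sorting maintains a set of points called \emph{tails}. To \emph{insert} a point $z$, we make it a tail and \emph{evict} the tail with the smallest value greater than $S[z]$, if there is one. The following facts are standard~\cite{Fredman}. If we start with no tails and insert the points of $X$ from left to right, then at any moment the number of tails is the length of a LIS of the points inserted so far. The points that successively occupy the same rank among the tails form a decreasing subsequence, so we obtain a partition of $X$ into $\lis(X)$ such subsequences. With binary search, the process takes $O(|X|\log(2+\lis(X)))$ time, and a longest chain can be recovered within the same bound.

We also need a weighted version. Let $f$ be a non-decreasing function from positions to positive integers. The \emph{score} of a point $p$ is
\[
\sigma_f(p)=\max\{f(\min C)-1+|C| : C\text{ is a chain with }\max C=p\}.
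\]
Equivalently, $\sigma_f(p)$ is the maximum of $f(p)$ and of $\sigma_f(q)+1$ over all $q\nearrow p$.

\begin{algorithm}[h]
\caption{Computing the scores; initially all entries of $R$ are $+\infty$}
\label{alg:score}
\begin{algorithmic}[1]
\For{$p\gets 1,2,\ldots$}
\State $\sigma_f(p)\gets\min\{\ell\geq f(p) : R[\ell]>S[p]\}$
\State $R[\sigma_f(p)]\gets S[p]$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:score}
Algorithm~\ref{alg:score} is correct, and $R[f(p)]\leq R[f(p)+1]\leq\cdots$ when it reaches $p$.
\end{lemma}
\begin{proof}
By induction, when $p$ is reached, $R[\ell]$ is the smallest value of an earlier point with score $\ell$. Let $\ell\geq f(p)$. An earlier point $q$ with score $\ell+1$ has $f(q)\leq\ell$, so some $q'\nearrow q$ has score $\ell$. Hence $R[\ell]\leq R[\ell+1]$. Now let $\ell$ be the index chosen for $p$. All entries from $R[\ell]$ onwards exceed $S[p]$, so $\sigma_f(p)\leq\ell$. Moreover, $\ell=f(p)$ or $R[\ell-1]<S[p]$, so $\sigma_f(p)\geq\ell$. The update of $R$ preserves the invariant.
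\end{proof}

\section{Computing a LIS of a Subset in Linear Time}
\label{sec:subset}

In this section $Q$ is an interval of $N$ positions with $\lis(Q)\leq 2k$. We show how to run patience sorting on subsets of $Q$ in constant amortised time per point. We first collect some operations on bit strings, then show how to discard irrelevant tails, and finally describe the data structure.

\subparagraph{Packed bit strings.}
Let $b=\max\{1,\lfloor(\log k)/4\rfloor\}$. Bit strings are stored in blocks of $b$ bits, one block per word. Besides the bitwise operations $\neg$, $\wedge$ and $\vee$, we use the following.
\begin{itemize}
\item $\ext(W,M)$ consists of the bits of $W$ at the places where $M$ has a $1$.
\item $\dep(W,M)$ is obtained from $M$ by overwriting its $1$s, in order, with the bits of $W$.
\item $\rank(M,r)$ is the number of $1$s among the first $r$ bits of $M$, and $\sel(M,j)$ is the index of the $j$th $1$ of $M$.
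\item $\keep(P,T)$ is defined for strings of equal length without a common $1$. We scan them from left to right with a counter, initially zero. At a $1$ of $P$, we output $1$ and increment the counter. At a $1$ of $T$, if the counter is positive, we output $1$ and decrement it. In all other cases we output $0$.
\end{itemize}

\begin{lemma}
\label{lem:packed}
After $O(k)$-time preprocessing, each of these operations takes $O(1+\ell/b)$ time on strings of length at most $\ell$.
\end{lemma}
\begin{proof}
We proceed block by block. A table indexed by the next $b$ unread bits of each argument gives the next piece of the output and the numbers of bits read and written. Unaligned pieces are read and written with $O(1)$ shifts. For $\keep$, the table is also indexed by $\min\{c,b\}$, where $c$ is the counter, and it also gives the change of the counter. This is enough, because if $c\geq b$ then the counter is positive at every $1$ of $T$ in the block. For $\rank$ and $\sel$, we tabulate the answers within a block and scan the blocks. The tables have $O(4^b b)$ entries, each computed in $O(b)$ time, and $4^b b^2=O(k)$.
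\end{proof}

The tables depend only on $k$. They are built once, and from now on we assume that they are available.

\subparagraph{Discarding tails.}
Suppose that a set $Z$ of new points is about to be inserted into a set of tails. List the tails and the points of $Z$ together by increasing value, and let the strings $P$ and $T$ mark the points of $Z$ and the tails, respectively. A tail is \emph{kept} if it is marked in $\keep(P,T)$, and \emph{discarded} otherwise.

\begin{lemma}
\label{lem:discard}
At most $|Z|$ tails are kept. Inserting $Z$ causes the same evictions whether or not the discarded tails are present.
\end{lemma}
\begin{proof}
Every decrement of the counter can be paired with its own earlier increment, which gives the first claim. For the second, it suffices to show that a discarded tail $u$ is never evicted when all tails are present.

The counter is zero when the scan reaches $u$. Thus the pairing assigns to every $z\in Z$ with $S[z]<S[u]$ its own tail $\mu(z)$ with $S[z]<S[\mu(z)]<S[u]$. We maintain such an assignment, from the points not yet inserted to the current tails. Consider the insertion of $z$. If $S[z]>S[u]$, then it affects no tail of value at most $S[u]$. Otherwise, it evicts a tail $t$ with $S[t]\leq S[\mu(z)]<S[u]$, so $t\neq u$. If $t=\mu(z')$ for another waiting point $z'$, we reassign $\mu(z)$ to $z'$. This is valid because $S[z']<S[t]\leq S[\mu(z)]$.
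\end{proof}

\subparagraph{Representing a subset.}
Cut $Q$ into \emph{chunks} of $k^2$ consecutive positions, the last one possibly shorter. The non-empty intersections of a set $X\subseteq Q$ with the chunks are its \emph{pieces}. A \emph{representation} of $X$ lists the pieces from left to right. For each piece $Z$, it stores the points of $Z$ sorted by value, and a binary tree of depth at most $\lceil 2\log k\rceil$ whose leaves are the points of $Z$ from left to right. Every inner node has two children. Let $Z_v$ be the set of leaves below a node $v$. An inner node $v$ stores a packed string $B_v$ of length $|Z_v|$, whose $j$th bit is $1$ if and only if the point of $Z_v$ with the $j$th smallest value lies below the right child.

This is a wavelet tree~\cite{Chazelle,GGV}, and we manipulate its strings in packed form as in~\cite{BGKS,MNV}. The tree has fewer than $2|Z|$ nodes and depth $O(b)$, so
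\begin{equation}
\label{eq:tree}
\sum_v\bigl(1+|Z_v|/b\bigr)=O(|Z|).
\end{equation}
In particular, a representation of $X$ takes $O(|X|)$ space. A representation of $Q$ itself is built in $O(N\log k)$ time, by merge sorting each chunk and recording the merges.

\begin{lemma}
\label{lem:restrict}
Given a representation of $X$ and a subset $X'\subseteq X$, we can build a representation of $X'$ in $O(|X|)$ time.
\end{lemma}
\begin{proof}
Consider a piece $Z$. Let $K_v$ be the string that marks the points of $X'$ in $Z_v$, in the order of values. At the root, we read it off the sorted list, which we filter at the same time. The strings of the left and right child of $v$ are $\ext(K_v,\neg B_v)$ and $\ext(K_v,B_v)$, and the new string stored at $v$ is $\ext(B_v,K_v)$. Finally, we delete the nodes that have no points left and bypass the nodes with one child, which does not increase the depth. By Lemma~\ref{lem:packed} and~\eqref{eq:tree}, this takes $O(|Z|)$ time.
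\end{proof}

\subparagraph{Inserting a piece.}
We insert the pieces of $X$ from left to right. Between two pieces, the tails are stored in an explicit sorted list, whose length is at most $2k$. To insert a piece $Z$, we merge this list with the sorted list of $Z$, set the discarded tails aside, and call Algorithm~\ref{alg:insert} at the root of the tree.

The call at a node $v$ inserts $Z_v$. Its \emph{items} are the points of $Z_v$ and the tails kept for $Z_v$, ordered by value. The call is not told which points the items are. It receives only the string $P$ that marks the points of $Z_v$ among the items, and it returns the string that marks the items which are tails after the insertion.

\begin{algorithm}[h]
\caption{Inserting the points of $Z_v$}
\label{alg:insert}
\begin{algorithmic}[1]
\Procedure{Insert}{$v$, $P$}
\If{$v$ is a leaf} \Return $P$
\EndIf
\State $T\gets\neg P$
\For{$(u,B)\gets(\text{left child of }v,\neg B_v),\ (\text{right child of }v,B_v)$}
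\State $P_u\gets\dep(B,P)$ \Comment{the points of $Z_u$}
\State $M_u\gets\keep(P_u,T)$ \Comment{the items of $u$}
\State $T_u\gets\textsc{Insert}(u,\ext(P_u,M_u))$
\State $T\gets(T\wedge\neg M_u)\vee\dep(T_u,M_u)$
\EndFor
\State \Return $T$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:forward}
Given a representation of $X$, the values $\lis(X\cap[1,p])$ for all $p\in X$ can be computed in $O(|X|+N/k)$ time.
\end{lemma}
\begin{proof}
At a leaf $z$, the only tail that can be kept is the one with the smallest value greater than $S[z]$. Hence $P$ is $\mathtt{10}$ if $z$ evicts a tail, and $\mathtt{1}$ if it does not. In both cases $P$ is the correct result. At an inner node, $T$ marks the current tails among the items. This is preserved in each iteration, by induction and Lemma~\ref{lem:discard}. The same lemma shows that every leaf sees the eviction that ordinary patience sorting on $X$ would perform. So $\lis(X\cap[1,p])$ is the number of leaves up to $p$ that receive $\mathtt{1}$. The string returned at the root, together with the merged list, gives the new sorted list of tails.

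A node $v$ has at most $2|Z_v|$ items. By Lemma~\ref{lem:packed} and~\eqref{eq:tree}, the recursion for a piece $Z$ takes $O(|Z|)$ time. Handling the explicit lists takes $O(|Z|)$ time for the first piece, when there are no tails yet, and $O(|Z|+k)$ time for each of the at most $N/k^2$ later pieces.
\end{proof}

\begin{lemma}
\label{lem:backward}
A longest chain in $X$ can be found in $O(|X|)$ additional time.
\end{lemma}
\begin{proof}
Let $e(z)$ be the value of the tail evicted by $z$, or $+\infty$ if there is none. Start with $y=+\infty$ and visit the points of $X$ from right to left. Whenever $S[z]<y\leq e(z)$, \emph{take} $z$ and set $y=S[z]$. The taken points form a chain.

To see that this chain is longest, let $h(y)$ be the number of tails with value below $y$. The insertion of $z$ raises $h(y)$ by one if $S[z]<y\leq e(z)$, and leaves it unchanged otherwise. In the former case $h(y)=h(S[z])$ just before the insertion, as no tail then has a value in $[S[z],e(z))$. So, if we undo each insertion as we visit its point, the number of taken points plus $h(y)$ stays constant. It is $\lis(X)$ at the beginning, and $h(y)=0$ at the end.

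To implement this, we retain the strings $M_u$ and the explicit list of items of each root. We traverse the trees from right to left. On entering a node, we know the number $r$ of its items with value below $y$. At a root, we find $r$ by comparing the items with $y$. At a leaf, the point is taken exactly when $r=1$. An inner node visits its right child and then its left child, passing $\rank(M_u,r)$ to the child $u$. A visit that takes any point reports the index, among its own items, of the point taken last. If the child $u$ reports $j$, then the index of that point in the parent is $\sel(M_u,j)$, and the parent continues with $r=\sel(M_u,j)-1$. By~\eqref{eq:tree}, the total time is $O(|X|)$.
\end{proof}

Reading $S$ backwards and reversing all comparisons preserves chains, and turns prefixes into suffixes. We will use the results of this section in that mirrored form.

\begin{theorem}
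\label{thm:subset}
Let $Q$ be an interval of $N$ positions with $\lis(Q)\leq 2k$. A representation of $Q$ can be built in $O(N\log k)$ time. A representation of $X\subseteq Q$ takes $O(|X|)$ space, and from it we can compute
\begin{enumerate}
\item a representation of any given subset of $X$, in $O(|X|)$ time;
\item a longest chain in $X$ and the values $\lis(X\cap[p,n])$ for all $p\in X$, in $O(|X|+N/k)$ time.
\end{enumerate}
\end{theorem}

\section{Computing Optimal Runs Across Two Parts}
\label{sec:near}

Let $U$ and $V$ be intervals of positions such that $V$ directly follows $U$, and let $N=|U|+|V|$. Assume that
\begin{equation}
\label{eq:parts}
\lis(U)<k,\qquad \lis(V)<k,\qquad \lis(U\cup\{\min V\})=k.
\end{equation}
Given weights $f(i)\in[1,n]$ for $i\in U$, we want to compute, for every $x\in V$,
\[
\near(x)=\max\{f(i)-1+\lis(i,x) : i\in U,\ \lis(i,x)\geq k\}.
\]
The set is non-empty, as $i=\min U$ qualifies. We call $i$ the \emph{source} and $x$ the \emph{target}.

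\subparagraph{Uncrossing chains.}
The next lemma is the exchange argument behind the anti-Monge property of $\lis$~\cite{Tiskin}. We phrase it in terms of upper and lower envelopes, as in Dilworth's lattice of maximum antichains~\cite{Dilworth}.

\begin{lemma}
\label{lem:uncross}
Let $C\subseteq[i,x]$ and $C'\subseteq[i',x']$ be chains, where $\max\{i,i'\}\leq\min\{x,x'\}$. Put $W=C\cup C'$ and
\begin{align*}
H&=\{p\in W : p\leq\min\{x,x'\}\text{ and no }q\in W\text{ has }q\searrow p\},\\
L&=\{p\in W : p\geq\max\{i,i'\}\text{ and no }q\in W\text{ has }p\searrow q\}.
\end{align*}
Then $H\subseteq[\min\{i,i'\},\min\{x,x'\}]$ and $L\subseteq[\max\{i,i'\},\max\{x,x'\}]$ are chains, and $|H|+|L|\geq|C|+|C'|$.
\end{lemma}
\begin{proof}
Only the inequality needs an argument. We have $C\cap C'\subseteq H\cap L$, so it suffices to show that $H\cup L=W$. Suppose that $p$ is in neither set, and by symmetry that $p\in C$. As $p\notin H$, either $p>x'$ or some $q\in C'$ has $q\searrow p$. In both cases $p>i'$. As $p\notin L$, either $p<i'$ or some $q'\in C'$ has $p\searrow q'$. In both cases $p<x'$. So both $q$ and $q'$ exist, and $q\searrow q'$ is an inversion in $C'$, a contradiction.
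\end{proof}

\begin{corollary}
\label{cor:targets}
Let $m=\min V$. If $x\in V\setminus\{m\}$ and $\lis(m,x)=\lis(m,x-1)$, then $\lis(i,x)=\lis(i,x-1)$ for all $i\in U$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:uncross}, applied to longest chains in $[i,x]$ and $[m,x-1]$, gives $\lis(i,x-1)+\lis(m,x)\geq\lis(i,x)+\lis(m,x-1)$.
\end{proof}

For such a target $x$, we can copy the answer from $x-1$. Let $Y_0$ be the set of the remaining targets. It has $\lis(V)<k$ elements, and patience sorting finds it in $O(N\log k)$ time.

\subparagraph{Subproblems.}
A \emph{subproblem} $(X,A,Y,\kappa)$ consists of a set of points $X\subseteq U\cup V$, an interval of sources $A\subseteq U$, a non-empty range $Y$ of consecutive elements of $Y_0$, and an integer $\kappa$. A \emph{solution} for $x\in Y$ is a pair $(i,C)$, where $i\in A$ and $C\subseteq X\cap[i,x]$ is a possibly empty chain with $|C|\geq\kappa$. Its \emph{profit} is $f(i)+|C|$. In all our subproblems every target has a solution, and $\opt(x)$ denotes the largest profit. We begin with $(U\cup V,U,Y_0,k)$, where $\opt(x)=\near(x)+1$.

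Despite the constraint $|C|\geq\kappa$, uncrossing preserves optimality.

\begin{lemma}
\label{lem:exchange}
Let $(i,C)$ and $(i',C')$ be optimal solutions for targets $x<x'$ of a subproblem. Let $a=\min\{i,i'\}$ and $a'=\max\{i,i'\}$, and let $H$ and $L$ be as in Lemma~\ref{lem:uncross}. Then $(a,H)$ is an optimal solution for $x$, and $(a',L)$ is an optimal solution for $x'$.
\end{lemma}
\begin{proof}
The interval $[a,x]$ contains $C$. The interval $[a',x']$ contains $C'$ if $a'=i'$, and it contains $C$ if $a'=i$. So the longest chains of $X$ in both intervals have at least $\kappa$ points, and
\begin{align*}
\opt(x)&\geq f(a)+\lis(X\cap[a,x])\geq f(a)+|H|,\\
\opt(x')&\geq f(a')+\lis(X\cap[a',x'])\geq f(a')+|L|.
\end{align*}
By Lemma~\ref{lem:uncross}, the right-hand sides add up to at least $\opt(x)+\opt(x')$. Hence all four inequalities are equalities, and in particular $|H|,|L|\geq\kappa$.
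\end{proof}

A point $p\in X$ is \emph{low} if $p\geq\max A$ and no $q\in X$ has $p\searrow q$. It is \emph{high} if $p\leq\min Y$ and no $q\in X$ has $q\searrow p$. A point that is both low and high is \emph{forced}.

\subparagraph{Description of the algorithm.}
A subproblem is processed in three steps.
\begin{enumerate}
\item Delete the forced points from $X$, and subtract their number from $\kappa$.
\item Find an optimal solution $(i,C)$ for the median $x$ of $Y$.
\item Create the left child $(X^-,A^-,Y^-,\kappa)$ and the right child $(X^+,A^+,Y^+,\kappa)$, where
\begin{align*}
X^-&=\{p\in X : p\leq x\text{ and no }c\in C\text{ has }c\searrow p\},\\
X^+&=\{p\in X : p\geq i\text{ and no }c\in C\text{ has }p\searrow c\},
\end{align*}
$A^-=A\cap[1,i]$, $A^+=A\cap[i,n]$, $Y^-=Y\cap[1,x-1]$ and $Y^+=Y\cap[x+1,n]$. A child without targets is omitted.
\end{enumerate}

\begin{proposition}
\label{prop:correct}
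The solution found in step~2 satisfies $\near(x)=f(i)-1+|C|+(k-\kappa)$, and the source $i$ attains $\near(x)$.
\end{proposition}
\begin{proof}
A forced point lies between every source and every target, and is in no inversion within $X$. It can thus be added to any solution. So step~1 lowers every optimum by exactly the number of deleted points, and putting them back turns an optimal solution of the new subproblem into an optimal solution of the old one.

Every solution in a child is also a solution in its parent. Conversely, take a target in $Y^-$, and apply Lemma~\ref{lem:exchange} to an optimal solution for it and to $(i,C)$. This gives an optimal solution whose source is at most $i$ and whose chain $H$ is contained in $X^-$. For a target in $Y^+$, the same lemma gives a source at least $i$ and a chain $L\subseteq X^+$. So step~3 changes no optimum. Finally, $k-\kappa$ is the number of points deleted on the way from the root.
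\end{proof}

The points of $C$ are passed to both children. Step~1 prevents such copies from accumulating. Say that a point \emph{survives} in a subproblem if it belongs to $X$ after step~1.

\begin{proposition}
\label{prop:size}
On each level of the recursion, a point survives in at most two subproblems.
\end{proposition}
\begin{proof}
A point of $X^-\cap X^+$ lies in $[i,x]$ and forms no inversion with $C$, so it belongs to $C$ by optimality. By construction, every point of $C$ is low in the left child and high in the right child. Also, a low (high) point remains low (high) in all descendants that contain it, because $X$, $A$ and $Y$ only shrink.

The subproblems in which a point $p$ survives form a subtree of the recursion tree. Suppose that this subtree branches at some subproblem. Then $p\in C$ there. It is not low there, since otherwise it would be forced in the right child, and symmetrically it is not high. Below the branching, however, $p$ is always low or high. So no branching lies below another one, and the subtree has at most two leaves.
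\end{proof}

\begin{theorem}
\label{thm:near}
Under assumption~\eqref{eq:parts}, the values $\near(x)$ for all $x\in V$, and sources attaining them, can be computed in $O(N\log k)$ time and $O(N)$ space.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:subset} to $Q=U\cup V$, and keep a representation of $X$ with each subproblem. The forced points are found from the prefix maxima and suffix minima of the values in $X$. The sets $X^-$ and $X^+$ are found by comparing each point with its neighbours, by position, in $C$. So steps~1 and~3 take $O(|X|+1)$ time, including the construction of the new representations.

In step~2, we restrict the representation to $X\cap[1,x]$ and compute the LIS lengths of all its suffixes. One scan then gives $\lis(X\cap[a,x])$ for every $a\in A$, and hence the best admissible source $i$. We restrict once more, to $X\cap[i,x]$, and obtain a longest chain $C$. In total, a subproblem takes $O(|X|+|A|+N/k)$ time, where $X$ is measured before step~1.

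There are $|Y_0|<k$ subproblems, so the terms $N/k$ add up to $O(N)$. There are at most $\lceil\log k\rceil$ levels. On one level, the sets $X$ have total size at most $4N$, by Proposition~\ref{prop:size} applied to the previous level. The intervals $A$ on one level have total length at most $|U|+|Y_0|\leq N$, because $|A^-|+|A^+|=|A|+1$. This gives the time bound. For the space bound, we process the recursion level by level and store two levels at a time.
\end{proof}

\section{Computing a Longest $k$-Rollercoaster in $O(n\log k)$-Time}
\label{sec:main}

Let $\inc[x]$ be the length of a longest $k$-rollercoaster in $S[1:x]$ whose last run is increasing, or $1$ if there is none. Define $\dec[x]$ symmetrically, and let $\res[x]=\max\{\inc[x],\dec[x]\}$. All three arrays are non-decreasing. The answer is $\res[n]$ if $\res[n]>1$, and $0$ otherwise. Every statement below has a symmetric version, obtained by reversing all comparisons.

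The following recurrence is from~\cite{GMS}. We include a proof because our boundary convention is different.

\begin{proposition}
\label{prop:rec}
$\inc[x]=\max\bigl(\{1\}\cup\{\dec[i]-1+\lis(i,x) : i\leq x,\ \lis(i,x)\geq k\}\bigr)$.
\end{proposition}
\begin{proof}
Take a $k$-rollercoaster in $S[1:x]$ whose last run is increasing and starts at $i$. This run has between $k$ and $\lis(i,x)$ points. The prefix that ends at $i$ is a single point or a $k$-rollercoaster ending with a decreasing run, so it has at most $\dec[i]$ points. This gives one inequality.

Conversely, let $C\subseteq[i,x]$ be a chain with $|C|\geq k$. If $\dec[i]=1$, then $C$ alone has the required length. Otherwise, append $C$ to a $k$-rollercoaster $K$ attaining $\dec[i]$. If they share the point $i$, then $C$ becomes a new run. If not, the step from $K$ to $C$ prolongs either the last run of $K$ or the run $C$. In each case we obtain a $k$-rollercoaster with at least $|K|+|C|-1$ points, whose last run is increasing.
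\end{proof}

\subparagraph{Two decompositions.}
Cut $[1,n]$ greedily from the left into longest intervals with $\lis<k$, and call them the \emph{I-parts} $I_1,I_2,\ldots$ Independently, cut $[1,n]$ in the same way into \emph{D-parts} $D_1,D_2,\ldots$ with $\lds<k$. (A single decomposition that alternates between two similar rules is used in~\cite{GMS}.) Patience sorting finds both decompositions in $O(n\log k)$ time, together with a partition of each D-part into fewer than $k$ chains. In either decomposition, every part but the last has at least $k-1$ positions.

Consider $x\in I_j$ and a source $i\leq x$. If $i\in I_j$, then $\lis(i,x)<k$. If $i$ lies before $I_{j-1}$, then $\lis(i,x)\geq k$, since $\lis(I_{j-1}\cup\{\min I_j\})=k$. Therefore
\begin{equation}
\label{eq:split}
\inc[x]=\max\{1,\near(x),\far(x)\}.
\end{equation}
Here $\near(x)$ is defined as in Section~\ref{sec:near}, with $U=I_{j-1}$, $V=I_j$ and $f=\dec$, and
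\[
\far(x)=\max\{\dec[i]-1+\lis(i,x) : i\leq\max I_{j-2}\}.
\]
The term $\near(x)$ is omitted for $j=1$, and $\far(x)$ is omitted for $j\leq 2$. Theorem~\ref{thm:near} takes care of $\near$, so we turn to $\far$.

\subparagraph{Far sources.}
Let $\sigma=\sigma_{\dec}$ denote the scores for the weights $\dec$. They lie in $[1,n]$, as $\dec[i]\leq i$. For general weights, computing the scores is as hard as computing the length of a LIS. For these particular weights, however, the scores within a D-part stay in a short range. Put $\Delta_j=2k+|D_{j-1}|+|D_j|$, where $D_0=\emptyset$. There are $O(n/k)$ parts, so $\sum_j\Delta_j=O(n)$.

\begin{lemma}
\label{lem:range}
If $q\in D_j$ and $s=\min D_j$, then $\dec[s]\leq\sigma(q)\leq\dec[s]+\Delta_j$.
\end{lemma}
\begin{proof}
The lower bound holds because $\sigma(q)\geq\dec[q]$. For $j=1$, the upper bound follows from $\sigma(q)\leq q$. Let $j\geq 2$ and $a=\min D_{j-1}$. We claim that
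\[
\sigma(q)\leq\res[q]+k,\qquad \res[q]\leq\res[a]+k+(q-a),\qquad \res[a]\leq\dec[s].
\]
Together, these inequalities prove the lemma.

For the first, write $\sigma(q)=\dec[\min C]-1+|C|$ for a chain $C$ ending at $q$. This is at most $\inc[q]$ if $|C|\geq k$, by Proposition~\ref{prop:rec}, and at most $\dec[q]+k$ otherwise. For the second, take a $k$-rollercoaster in $S[1:q]$ and remove its at most $q-a$ points after $a$. If the last run is now too short, remove all its points but the first. What remains is a $k$-rollercoaster in $S[1:a]$ or has at most one point. For the third, $\lds(a,s)=k$ gives $\dec[s]\geq\inc[a]$ by the symmetric version of Proposition~\ref{prop:rec}, and $\dec[s]\geq\dec[a]$ by monotonicity.
\end{proof}

We now keep one finger for each chain of a D-part. Finger search along monotone subsequences is also used in~\cite{KM}, for a different dynamic program.

\begin{lemma}
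\label{lem:finger}
Algorithm~\ref{alg:score} with weights $\dec$ can be executed in $O(n\log k)$ total time. It reads $\dec[p]$ only when it reaches $p$.
\end{lemma}
\begin{proof}
Let $p\in D_j$, and let $p'$ be its predecessor in its chain of the partition of $D_j$. Put $\ell_p=\max\{\dec[p],\sigma(p')\}$, or $\ell_p=\dec[p]$ if there is no predecessor. Then $g_p=\sigma(p)-\ell_p\geq 0$. By Lemma~\ref{lem:score}, the array $R$ is sorted from index $\ell_p$ onwards, where indices beyond $n$ are treated as holding $+\infty$. A doubling search starting at $\ell_p$ thus finds $\sigma(p)$ in $O(1+\log(1+g_p))$ time.

By Lemma~\ref{lem:range}, the numbers $g_p$ along one chain add up to at most $\Delta_j$. Their sum over $D_j$ is therefore at most $k\Delta_j$. With $d=|D_j|$, concavity gives
\[
\sum_{p\in D_j}\log(1+g_p)\leq d\log\Bigl(1+\frac{k\Delta_j}{d}\Bigr)\leq d\log k+d\log\Bigl(1+\frac{\Delta_j}{d}\Bigr)=O(d\log k+\Delta_j).
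\]
Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}
\label{lem:far}
Let $j\geq 3$ and $c=\max I_{j-2}$. Given the array $R$ just after position $c$ has been processed, and $\tau=\max_{p\leq c}\sigma(p)$, we can compute $\far(x)$ for all $x\in I_j$ in $O((|I_{j-1}|+|I_j|)\log k)$ time, without modifying $R$.
\end{lemma}
\begin{proof}
Put $\varphi=\max\{\dec[c],\tau-2k\}$, and note that $\varphi\leq\tau$. Define non-decreasing weights by $f(p)=\dec[p]$ for $p\leq c$ and $f(p)=\varphi$ for $p>c$. With $C$ ranging over the non-empty chains in $[1,x]$, we have
\[
\far(x)=\max_C\bigl(\dec[\min\{c,\min C\}]-1+|C|\bigr),\qquad
\max_{p\leq x}\sigma_f(p)=\max_C\bigl(f(\min C)-1+|C|\bigr).
\]
Both maxima are at least $\tau$. A chain contributes differently to them only if it starts after $c$ and $\varphi=\tau-2k>\dec[c]$. Such a chain lies in $I_{j-1}\cup I_j$, so it has fewer than $2k$ points and contributes less than $\tau$ to either maximum. Hence $\far(x)=\max_{p\leq x}\sigma_f(p)$.

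Up to position $c$, Algorithm~\ref{alg:score} behaves identically for $f$ and for $\dec$. Since $\lis(I_{j-1}\cup I_j)<2k$, the scores $\sigma_f$ on $I_{j-1}\cup I_j$ lie in $[\varphi,\tau+2k]$. We copy these at most $4k+1$ entries of $R$, in $O(k)=O(|I_{j-1}|)$ time. We then continue the algorithm with weights $f$ on the copy, using binary search and maintaining the maximum score.
\end{proof}

\subparagraph{Conclusion.}
Algorithm~\ref{alg:main} combines the two kinds of sources. It maintains two executions of Algorithm~\ref{alg:score}: one with weights $\dec$, and the symmetric one with weights $\inc$.

\begin{algorithm}[h]
\caption{Computing the length of a longest $k$-rollercoaster}
\label{alg:main}
\begin{algorithmic}[1]
\State Build the tables of Lemma~\ref{lem:packed}, the I-parts and the D-parts.
\For{each part of either kind, in the order of first positions}
\If{the part is $I_j$}
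\State If $j\geq 2$, compute $\near$ on $I_j$ by Theorem~\ref{thm:near}.
\State If $j\geq 3$, advance Algorithm~\ref{alg:score} to $\max I_{j-2}$ and compute $\far$ on $I_j$ by Lemma~\ref{lem:far}.
\State Fill in $\inc$ on $I_j$ using~\eqref{eq:split}.
\Else
\State Fill in $\dec$ on the part symmetrically.
\EndIf
\EndFor
\State \Return $\res[n]$ if $\res[n]>1$, and $0$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Given $n$ distinct numbers and $3\leq k\leq n$, the length of a longest $k$-rollercoaster can be computed deterministically in $O(n\log k)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
To process $I_j$, we need $\dec$ only at positions before $\min I_j$. Each of them lies in a D-part that starts before $I_j$, and so has already been processed. The same holds with the roles exchanged. Correctness now follows from~\eqref{eq:split}. By Theorem~\ref{thm:near} and Lemma~\ref{lem:far}, the part $I_j$ costs $O((|I_{j-1}|+|I_j|)\log k)$ time, apart from advancing Algorithm~\ref{alg:score}. The latter takes $O(n\log k)$ time overall by Lemma~\ref{lem:finger}. The D-parts are symmetric, and all steps use linear space.
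\end{proof}

Packing is used only in Section~\ref{sec:subset}. If the strings are handled one bit at a time instead, the algorithm needs no tables, runs in $O(n\log^2 k)$ time, and still makes $O(n\log k)$ comparisons.

When $k$ is close to $n$, the problem becomes easier.

\begin{corollary}
\label{cor:all}
For every $3\leq k\leq n$, the length of a longest $k$-rollercoaster can be computed in $O(n+(n-k)\log k)$ time.
\end{corollary}
\begin{proof}
If $2k-1\leq n$, this is Theorem~\ref{thm:main}. Otherwise there is no room for two runs, so we only need the lengths of a LIS and an LDS, and only if they are at least $k$. We run patience sorting, comparing each point first with the largest tail. Then a binary search is needed only when there is an eviction. The total number of evictions is $n-\lis(1,n)$, so we may stop as soon as it exceeds $n-k$. The LDS is treated in the same way. The time is $O(n+(n-k)\log n)$, and $\log n=O(\log k)$.
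\end{proof}

\section{Constructing a Longest $k$-Rollercoaster}
\label{sec:recover}

The rollercoaster itself can be output within the same bounds. For $2k-1>n$, this is the usual recovery of a LIS or an LDS. For Algorithm~\ref{alg:main}, we record which term attains the maximum in~\eqref{eq:split}. Given $x$ with $\inc[x]>1$, we then find a source $i$ and a chain $C\subseteq[i,x]$ such that $|C|\geq k$ and $\inc[x]=\dec[i]-1+|C|$, as follows.

\subparagraph{For a near source.}
We store the source $i$ given by Theorem~\ref{thm:near}. Since $\lis(i,x)<2k$, patience sorting finds a longest chain in $[i,x]$ in $O((x-i+1)\log k)$ time.

\subparagraph{For a far source.}
Whenever Algorithm~\ref{alg:score} processes a point $p$, in the main execution or on a copy, we create a record for $p$ and store it with $R[\sigma_f(p)]$. If $\sigma_f(p)>f(p)$, the record points to the one currently stored with $R[\sigma_f(p)-1]$. Each position is processed at most three times in each direction, so there are $O(n)$ records. For each $x$, we remember a record whose score gave $\far(x)$.

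Following the pointers from this record yields, in $O(|C|)$ time, a chain $C$ with $f(\min C)-1+|C|=\far(x)$. Let $i=\min\{c,\min C\}$, in the notation of Lemma~\ref{lem:far}. The proof of that lemma shows that $f(\min C)=\dec[i]$ for every chain attaining the maximum. By the definition of $\far(x)$, we then have $|C|=\lis(i,x)\geq k$.

\medskip
We start from the larger of $\inc[n]$ and $\dec[n]$. After finding $(i,C)$, we continue at $i$ in the other array, until we reach an entry equal to $1$. The intervals $[i,x]$ that we visit overlap only at their endpoints, so the total time is $O(n\log k)$. By the proof of Proposition~\ref{prop:rec}, the union of the monotone subsequences found is a $k$-rollercoaster with at least $\res[n]$ points, and hence a longest one.

\section{Lower Bound}
\label{sec:lb}

We finally show that Corollary~\ref{cor:all} is optimal for all $k$, even if randomisation is allowed. The hard inputs are Fredman's permutations~\cite{Fredman}, arranged in blocks as in~\cite{GMS} and padded with an increasing suffix. We analyse them with an encoding argument that tolerates errors.

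A randomised algorithm making at most $t$ comparisons is a probability distribution over comparison trees of height at most $t$. Fix such an algorithm, and suppose that on every permutation of $\{1,\ldots,n\}$ it returns the length of a longest $k$-rollercoaster with probability at least $2/3$. Call two positions a \emph{critical pair} of a permutation if their values differ by one and exchanging these values changes the answer.

\begin{lemma}
\label{lem:critical}
On any permutation, each critical pair is compared with probability at least $1/3$.
\end{lemma}
\begin{proof}
Let $S'$ be obtained from $S$ by exchanging the pair. No other comparison distinguishes $S$ from $S'$, so a tree that does not compare the pair on $S$ gives the same output on both. The answer for $S$ is output with probability at least $2/3$ on $S$, and at most $1/3$ on $S'$.
\end{proof}

In the identity permutation, all $n-1$ adjacent pairs are critical: the answer is $n$, and an exchange creates a run of length two. Hence
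\begin{equation}
\label{eq:linear}
t\geq(n-1)/3.
\end{equation}
This is already $\Omega(n+(n-k)\log k)$ if $k<36$ or $n-k<\sqrt{k}$, so assume that neither holds. Put
\[
\ell=\min\Bigl\{k-3,\Bigl\lfloor\frac{n-k}{3}\Bigr\rfloor\Bigr\},\qquad
m=\ell\Bigl\lfloor\frac{n-k}{3\ell}\Bigr\rfloor.
\]
Then $\ell\geq\lfloor\sqrt{k}/3\rfloor\geq 2$ and $(n-k)/6\leq m\leq(n-k)/3$.

Cut the first $3m$ positions into \emph{blocks} of length $3\ell$. In each block, the first $\ell$ positions get the \emph{labels} $1,\ldots,\ell$ in this order, and so do the last $\ell$ positions. The middle $\ell$ positions are \emph{free}, and get arbitrary labels from $[1,\ell]$. We assign the values $1,\ldots,3m$ so that earlier blocks have smaller values, smaller labels within a block have smaller values, and the values with the same block and label decrease from left to right. Finally, $S[p]=p$ for $p>3m$. This defines a family $\mathcal{F}$ of $\ell^m$ permutations, one for each labelling. For a free position $p$, let $\pi(p)$ be the nearest earlier position with the same block and label.

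\begin{proposition}
\label{prop:critical}
In every permutation from $\mathcal{F}$, the pair $(\pi(p),p)$ is critical for every free $p$.
\end{proposition}
\begin{proof}
A decreasing subsequence with at least two points lies within one block, and uses at most one point from each of its outer thirds. So its length is at most $\ell+2<k$, and every $k$-rollercoaster is a chain. A longest chain in a block has $\ell$ points, one for each label. The answer is therefore $m+(n-3m)=n-2m$, as this number is at least $k$.

By construction, $S[\pi(p)]=S[p]+1$. Let $a$ be the label of $p$. After the exchange, the block contains a chain of $\ell+1$ points: those labelled $1,\ldots,a-1$ in its first third, then $\pi(p)$ and $p$, and then those labelled $a+1,\ldots,\ell$ in its last third. So the answer increases.
\end{proof}

\begin{lemma}
\label{lem:encode}
$t\geq(m\log\ell)/12-2$.
\end{lemma}
\begin{proof}
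Say that a free position $p$ is \emph{exposed} if the algorithm compares it with $\pi(p)$. By Lemma~\ref{lem:critical} and Proposition~\ref{prop:critical}, on every input from $\mathcal{F}$ the expected number of exposed positions is at least $m/3$. This number never exceeds $m$, so it is at least $m/6$ with probability at least $1/6$. By averaging, some fixed comparison tree exposes at least $m/6$ positions on at least $\ell^m/6$ inputs from $\mathcal{F}$.

Describe each of these inputs by the leaf that it reaches, the subset of the comparisons on its path that expose a position, and the labels of the free positions that are not exposed. This description determines the input. Indeed, each comparison in the subset says that the later of its two positions has the same label as the earlier one, so all labels can be recovered from left to right. There are at most $2^t\cdot 2^t\cdot\ell^{5m/6}$ descriptions. Thus $4^t\geq\ell^{m/6}/6$, and the claim follows.
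\end{proof}

Since $m\geq(n-k)/6$ and $\log\ell=\Omega(\log k)$, Lemma~\ref{lem:encode} and~\eqref{eq:linear} give the matching lower bound.

\begin{theorem}
\label{thm:lb}
Let $3\leq k\leq n$. Every comparison-based algorithm that, on each permutation of $\{1,\ldots,n\}$, returns the length of a longest $k$-rollercoaster with probability at least $2/3$ makes $\Omega(n+(n-k)\log k)$ comparisons in the worst case.
\end{theorem}

\end{document}
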